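# A Network Model with Packages Diffusion beyond the Mean-Field Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spreading of packages along the active links of the one-spin facilitated network of Pigorsch and Trimper after a quench to low temperature. No decoupling approximation is used. In every dimension the mean square displacement is asymptotically proportional to the time integral of the density of active links, with an explicit factor given by a lattice resistance. In equilibrium this fixes the prefactor of the diffusion constant, of which only the order was known. In one dimension the mean-field plateau is replaced by a square-root law, and we find the whole crossover to ordinary diffusion. In higher dimensions quasi-localization does occur, but it is tighter and ends earlier than mean-field theory predicts.

## 1 Introduction

Kinetic constraints can make transport very slow in systems whose equilibrium is trivial. The standard example is the Fredrickson-Andersen model (FAM) [1], in which a cell switches between an active and a passive state only with the help of $f$ active neighbors. Pigorsch and Trimper [2] read this model as a self-organized network. They added packages of information which move only along active links, that is, between two adjacent active cells.

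We treat their model on $\mathbb Z^d$ for $f=1$. In suitable time units, an active cell activates each passive neighbor at rate $q=(1+e^{2h})^{-1}$ and deactivates each active neighbor at rate $p=1-q$. Here $h$ is the inverse temperature. The contents of the two ends of an active link are exchanged at rate $\kappa$, so the mean concentration of packages evolves like the law of a single package. Initially the cells are independently active with probability $a$.

Let $X_t$ be the first coordinate of the displacement of a package, and let $m_s$ be the probability that a given link is active at time $s$. Put

$$\Delta(t)=\mathbb E X_t^2,\qquad F(t)=\int_0^t m_s\,ds .$$

The mean-field theory of [2] predicts that $\Delta$ stays on a plateau of height of order $q^{-1}$ between the times $\tau_1\asymp q^{-1}$ and $t_L\asymp q^{-3}$, so that $t_L/\tau_1\asymp e^{4h}$.

The same walker was later used as a probe of supercooled liquids [3] and described by continuous-time random walks with uncorrelated steps [4,5]. The closest rigorous result is due to Blondel [6]. She proved that in the *stationary* FAM with $f=1$ the diffusion constant satisfies $cq^2\le D\le Cq^2$, as predicted in [3]. The network alone is known as the biased annihilating branching process [7,8], and its aging has been analyzed through effective reaction-diffusion models [9,10]. We know of no rigorous result on the displacement during aging.

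Our results involve the constant

$$\gamma=\frac{\kappa}{1+\kappa(1+r_d/2)},\qquad r_d=\int_{[-\pi,\pi]^d}\frac{1-\cos 2k_1}{\sum_j(1-\cos k_j)}\,\frac{d^dk}{(2\pi)^d}. \tag{1}$$

Here $r_d$ is the resistance between $e_1$ and $-e_1$ in a lattice of unit resistors, with $r_1=2$ and $r_2=2-4/\pi$. We prove the following three statements.

For all $\varepsilon,\kappa_0>0$ there are $q_\varepsilon>0$ and $C_\varepsilon$ such that, for $q\le q_\varepsilon$, $a\in[q,1]$, $0<\kappa\le\kappa_0$ and **all** $t\ge0$,

$$|\Delta(t)-2\gamma F(t)|\le\kappa\,[\varepsilon F(t)+C_\varepsilon]. \tag{2}$$

This is the main result. Under the same conditions,

$$|F(t)-q^2t|\le\varepsilon q^2t+C_\varepsilon\,\ell_d(2+qt), \tag{3}$$

where $\ell_1(x)=\sqrt{x\log x}$, $\ell_2(x)=\log^3x$, and $\ell_d(x)=\log^2x$ for $d\ge3$.

Finally, let $d=1$ and fix $a>0$ and $\kappa>0$. If $q\to0$ and $qt\to\infty$ in any manner, then

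$$\Delta(t)\sim\frac{2\kappa}{1+2\kappa}\,\frac{G(q^3t)}{q},\qquad 
G(\tau)=\frac\tau2+\Big(1+\frac\tau2\Big)\operatorname{erf}\frac{\sqrt\tau}{2}+\sqrt{\frac\tau\pi}\,e^{-\tau/4}. \tag{4}$$

The sign $\sim$ means that the ratio tends to one.

## 2 Master Equation and Exact Relations

We write $\eta_x=1$ for an active cell and $\eta_x=0$ for a passive one. We identify $\eta$ with the set of active cells and put $\eta_c=\prod_{x\in c}\eta_x$. Averages in the law $\nu_s$ of the network obey $\partial_s\langle g\rangle=\langle L_Fg\rangle$, where

$$L_Fg=\sum_x\sum_{y\sim x}\eta_y(q-\eta_x)\,\partial_xg,\qquad \partial_xg=g(\eta\cup x)-g(\eta\setminus x), \tag{5}$$

and $y\sim x$ runs over the neighbors of $x$.

Throughout, $q\le1/4$, $a\ge q$ and $\kappa\le\kappa_0$. Constants $C$ depend only on $d$, $\kappa_0$ and any fixed cells in the formula. We calculate on a large periodic lattice, with estimates independent of its size. Since the rates are bounded and of finite range, local averages and $\Delta(t)$ converge to their values on $\mathbb Z^d$ at fixed $q$ and $t$.

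**The active cells.** The density $\rho=\langle\eta_0\rangle$ satisfies $\dot\rho=2d(q\rho-m)$. Hence

$$\Big|F(t)-q\int_0^t\rho_s\,ds\Big|\le1 . \tag{6}$$

Large passive regions are rare at all times. To see this we use the relation to the double flipping process due to Sudbury and Lloyd [7]. Put $\zeta_x=(1-\eta_x)/\sqrt p$. The part of $L_F$ belonging to a link $\{x,y\}$ annihilates $\zeta_x\zeta_y$ and maps $\zeta_x$ to $-(\zeta_x-\sqrt p)(1-\sqrt p\,\zeta_y)$. The same formulas hold for spins $S_x=\pm1$ if both spins of a link flip together at rate $\frac12(1-\sqrt pS_x)(1-\sqrt pS_y)$.

Start from independent spins of mean $(1-a)/\sqrt p\le1$. The multilinear moments of $\zeta$ and $S$ then solve the same linear equations with the same initial data. They are therefore bounded by one, and

$$\nu_s(\eta\cap Q=\emptyset)\le p^{|Q|/2} \tag{7}$$

for every set $Q$. In particular $\rho\ge q/2$. With the abbreviation $\sigma=q\rho+m$, Eq. (6) gives

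$$\int_0^t\sigma_s\,ds\le2F(t)+1,\qquad \tfrac12q^2t-1\le F(t)\le1+qt. \tag{8}$$

**The package.** For a unit vector $e$ let $(\theta_e\eta)_x=\eta_{x+e}$ and $\nabla_eg=g\circ\theta_e-g$. The network seen from the package has generator $L_F+L_E$, where

$$L_Eg=\kappa\sum_e\eta_0\eta_e\nabla_eg .$$

Translation invariance gives $\langle\eta_0\eta_e\,g\circ\theta_e\rangle=\langle\eta_0\eta_{-e}\,g\rangle$, so $\langle L_Eg\rangle=0$. Thus the network seen from the package also has law $\nu_s$.

Fix $t$. Let $\chi_s(\eta)$ be the mean of $X_t-X_s$ given that the package sees $\eta$ at time $s$. In terms of the drift $b=\kappa\eta_0(\eta_{e_1}-\eta_{-e_1})$ we have $(\partial_s+L_F+L_E)\chi=-b$ and $\chi_t=0$. Expanding $X_t^2$ into squares of jumps and products of a jump with the later displacement yields

$$\Delta(t)=2\kappa F(t)-2\int_0^t\langle b\chi\rangle\,ds=2\kappa\int_0^t\langle\eta_0\eta_{e_1}(1+\nabla_{e_1}\chi)\rangle\,ds . \tag{9}$$

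Let $Y_s$ be the integral of $b$ along the trajectory up to time $s$. Then $\mathbb EY_t^2=2\int_0^t\langle b\chi\rangle ds$, so $\Delta+\mathbb EY_t^2=2\kappa F$. For stationary reversible systems this identity is classical [11].

Let $\Gamma_s(\eta)$ be the sum, over all transitions of $L_F+L_E$ out of $\eta$, of the rate times the squared increment of $\chi_s$. The martingale $Y_s+\chi_s$ ends at $Y_t$, so its mean quadratic variation $\int_0^t\langle\Gamma\rangle ds$ is at most $\mathbb EY_t^2$. Applying the identity also on $[s,t]$, we obtain

$$\int_0^t\langle\Gamma\rangle\,ds\le2\kappa F(t),\qquad \langle\chi_s^2\rangle\le\mathbb E(X_t-X_s)^2\le2\kappa[F(t)-F(s)]. \tag{10}$$

We shall use the following parts of $\langle\Gamma\rangle$:

$$\mathcal E^{xy}=p\langle\eta_x\eta_y(\partial_x\chi)^2\rangle,\qquad \mathcal E^e=\langle\eta_0\eta_e(\nabla_e\chi)^2\rangle,\qquad \sum_x\sum_{y\sim x}\mathcal E^{xy}+\kappa\sum_e\mathcal E^e\le\langle\Gamma\rangle .$$

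**The deviation from detailed balance.** Fix neighbors $x,y$. For a configuration with $\eta_x=0$ and $\eta_y=1$, the fluxes of the flip of $x$ facilitated by $y$ are $J_+=q\nu_s(\eta)$ and $J_-=p\nu_s(\eta\cup x)$. Sums over $\eta$ involving $J_\pm$ run over these configurations. We define $\mathcal D$, and note a consequence of the Schwarz inequality:

$$\mathcal D=\sum_\eta\big(\sqrt{J_+}-\sqrt{J_-}\big)^2,\qquad \sum_\eta|J_+-J_-|\le\sqrt{2\sigma\mathcal D}. \tag{11}$$

By symmetry $\mathcal D$ does not depend on $x,y$.

Let $\mathcal G$ be the graph whose vertices are the cells $\{x\}$ and the links $\{x,y\}$, each link being joined to its two ends. We move an active vertex of $\mathcal G$ over an equilibrium background, in the spirit of the mobile clusters of [6]. Let $\mu$ be the product measure of density $q$, let $R=\nu_s/\mu$, and define $u_c(\xi)=q\sqrt{R(\xi\cup c)}$. With norms taken in $L^2(\mu)$, direct substitution gives

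$$\|u_c\,g(\xi\cup c)\|^2=q^{2-|c|}\langle\eta_cg^2\rangle,\qquad \|u_{\{x,y\}}-u_{\{y\}}\|^2=\mathcal D . \tag{12}$$

Suppose that the cell $z\notin c$ is at distance $k$ from $c$ in $\mathcal G$. Since $\|\xi_zu_{\{z\}}\|^2=q^2\rho$, the triangle inequality along a path gives

$$q^{2-|c|}\langle\eta_c\eta_z\rangle=\|\xi_zu_c\|^2\le2q^2\rho+2k^2\mathcal D . \tag{13}$$

We bound $\mathcal D$ by entropy production, as in [12]. The usual relative entropy would lose a factor $\log(1/q)$ at early times, so we modify it. Let $\alpha(\eta)$ be the largest number of pairwise non-adjacent active cells, and $V$ the volume. For $q\le\lambda\le1/4$ put

$$\Psi=V^{-1}\big\langle\log\nu_s+|\eta|\log(p/\lambda)+(|\eta|-\alpha)\log(\lambda/q)\big\rangle .$$

The difference $|\eta|-\alpha$ lies between zero and the number of active links. The Gibbs variational inequality and $\log\nu_s\le0$ therefore give

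$$-2\lambda\le-\log(1+\lambda/p)\le\Psi\le\rho\log\frac1\lambda+\frac{d\,m\lambda}{q}\le\frac{C\sigma}{q}\log\frac1\lambda .$$

Differentiation yields

$$\dot\Psi=-2d\sum_\eta(J_--J_+)\log\frac{J_-}{J'},\qquad J'=J_+(\lambda/q)^{\partial_x\alpha},\quad \partial_x\alpha\in\{0,1\}.$$

Each summand is at least $(\sqrt{J_-}-\sqrt{J_+})^2-J'\,\mathbf 1_{J'>J_+}$. This is standard for $J'=J_+$, and it follows from that case when $J_-\le J_+$. Otherwise use $\log(J_-/J')\ge1-J'/J_-$.

Moreover, $\partial_x\alpha=1$ requires $y$ to have an active neighbor in $\eta$. If it had none, $y$ could replace $x$ in any set of non-adjacent active cells. Hence

$$\dot\Psi\le-2d\,\mathcal D+4d^2\lambda m\,\mathbf 1_{\lambda>q}.$$

For $qs\ge2$ put $\Lambda_s=\min(qs,1/q)$ and choose $\lambda=\max(q,(qs)^{-2})$, so that $1/\lambda\le\Lambda_s^2$. Keeping $\lambda$ fixed, integrate the last inequality from a time in $[s/2,s]$ to $s'\in[s,2s]$, and average over the starting time. We get

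$$\frac{qs}{\log\Lambda_s}\int_s^{s'}\mathcal D\le C\int_{s/2}^{s'}\sigma+\frac C{qs}.$$

In the case $\lambda=q$ the boundary term $2\lambda$ has been absorbed using $\sigma\ge q^2/2$. Summation over $s=2^k/q$ and Eq. (8) give

$$\int_{2/q}^t\frac{qs}{\log\Lambda_s}\,\mathcal D_s\,ds\le C\,[1+F(t)]. \tag{14}$$

## 3 Low-temperature solution

**The active links.** Let $Q$ be a cube of side $n$. The resistance within $Q$ between any two of its cells is at most $\bar r=n$, $C\log(2n)$ or $C$, for $d=1$, $d=2$ or $d\ge3$ respectively [13]. We use it in a way similar to [14].

If $\xi$ has an active cell $z\in Q$, then $u_{\{z\}}(\xi)=u_\emptyset(\xi)$. For every $x\in Q$ it follows that

$$(u_{\{x\}}-u_\emptyset)^2\le\bar r\sum_{\text{links }\{y,y'\}\subset Q}(u_{\{y\}}-u_{\{y'\}})^2 .$$

The event $\xi\cap Q=\emptyset$ contributes $qp\,\nu_s(|\eta\cap Q|=1)\le q$ to $\sum_{x\in Q}\|u_{\{x\}}\|^2$. By (7) it contributes at most $q^2p^{|Q|/2}\le q/|Q|$ to $\|u_\emptyset\|^2$. Since $\|u_{\{x\}}\|=\sqrt{q\rho}$ and $\|u_\emptyset\|=q$, averaging over $x\in Q$ and using (12) gives

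$$(\sqrt{q\rho}-q)^2\le\frac{4q}{|Q|}+4d\,|Q|\,\bar r\,\mathcal D . \tag{15}$$

At time $s$ take the largest cube with $|Q|\bar r\le\delta\,qs/\log(qs)$. It exists for $qs\ge C_\delta$, and before that time the left side of (15) is at most $q$. By (14),

$$\int_0^t(\sqrt{q\rho}-q)^2ds\le C\delta\,[1+F(t)]+C_\delta\,\ell_d(2+qt).$$

Now use (6) and $|q\rho-q^2|\le\varepsilon q^2+(1+\varepsilon^{-1})(\sqrt{q\rho}-q)^2$. Choosing $\delta$ small compared with $\varepsilon^2$ and renaming $\varepsilon$ proves (3).

**One dimension.** Here $F$ can be found precisely. For $qt\ge q^{-5/2}$, Eq. (3) already gives $F\sim q^2t\sim q^{-1}G(q^3t)$. We may thus assume $qt\le q^{-5/2}$.

We use the empty-interval method, which solves the reversible coagulation process [15]. In the present model its equations do not close, and we must control a remainder. Let $I_{j,n}$ be the indicator that the cells $j,\dots,n$ are passive, equal to one for $j>n$. Put

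$$P_n=\langle I_{1,n}\rangle,\quad w=\eta_0\eta_1-\tfrac q2(\eta_0+\eta_1),\quad W_n=\langle wI_{2,n}\rangle,\quad\beta=\frac{2q}{2-q}.$$

Only the two boundary links contribute to $\dot P_n$, so $\dot P_n=2\langle\eta_0(\eta_1-q)I_{2,n}\rangle$. Checking the four states of a link shows that

$$2\eta_0(\eta_1-q)=\beta[p\eta_1-\eta_0(1-\eta_1)]+\frac{4p}{2-q}\,w .$$

Hence, for $n\ge1$,

$$\dot P_n=\beta\,[p(P_{n-1}-P_n)+P_{n+1}-P_n]+\frac{4p}{2-q}W_n . \tag{16}$$

The link $\{0,1\}$ contributes $-(2-q)W_n$ to $\dot W_n$. For $n\ge2$ the other links contribute the averages of

$$\eta_{-1}(q-\eta_0)(\eta_1-\tfrac q2)I_{2,n},\qquad \eta_1(\eta_2-q)\big[(1-\tfrac q2)\eta_0-\tfrac q2\big]I_{3,n},\qquad \eta_{n+1}(\eta_n-q)\,wI_{2,n-1}.$$

For $n=1$ they contribute the first term and its mirror image.

Each term has the form $\eta_y(\eta_x-q)g$, with $|g|\le1$ and $g$ independent of $\eta_x$. Its average $\sum_\eta(J_--J_+)g$ is at most $\mathcal D+2(q\langle\eta_yg^2\rangle\mathcal D)^{1/2}$ in modulus. In all three cases $q\langle\eta_yg^2\rangle\le C(q\sigma+\mathcal D)$, where the first case uses (13). Thus, uniformly in $n$,

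$$\dot W_n=-(2-q)W_n+O\big(\mathcal D+\sqrt{q\sigma\mathcal D}\big). \tag{17}$$

For $2\le qs\le q^{-5/2}$, Eq. (3) gives $1+F(2s)\le C(qs)^{2/3}$, and we have $q\le(qs)^{-2/5}$. By (8), (14) and the Schwarz inequality, the error in (17) integrates over $[s,2s]$ to at most $C(qs)^{-1/30}\log(qs)$. This is summable over dyadic intervals. Put $s_0=M/q$ and solve (17) from time $s_0/2$. Then

$$\int_{s_0}^t\sup_n|W_n|\,ds\le\delta(M),$$

where $\delta(M)\to0$ as $M\to\infty$, uniformly in $q$. This bound passes to the infinite chain, on which we now work.

Next we bound $P_n(s_0)$. Realize (5) by independent activation and deactivation clocks on ordered pairs of neighbors. An initially active cell $x$ stays active until $s_0$ if two conditions hold:

- The four activation clocks pointing at $x\pm1$ do not ring before $s_0$.
- For each $y=x\pm1$, the deactivation clock from $x$ to $y$ rings before that from $y$ to $x$.

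The whole event has probability $ae^{-4M}/4$, independently for disjoint triples of cells. Hence $\sum_nP_n(s_0)\le C_{M,a}$.

Let $Z$ be a random walk from $0$ with steps $+1$ at rate $\beta$ and $-1$ at rate $p\beta$. Put $\phi_n(s)=\mathbb P(\max_{[0,s]}Z\ge n)$ and $H=\sum_{n\ge1}\phi_n$. Then $\phi_0=1$ and

$$\dot\phi_n=\beta[\phi_{n-1}-\phi_n+p(\phi_{n+1}-\phi_n)],\qquad \dot H=\beta(1-p\phi_1).$$

Summation by parts in (16), with $P_0=1$ and $P_1=1-\rho$, gives

$$\frac d{ds}\sum_{n\ge1}\phi_n(t-s)P_n(s)=\beta\rho_s-\dot H(t-s)+O\big(H(t)\sup_n|W_n|\big).$$

Integrating from $s_0$ to $t$ and using $\beta s_0\le2M$, we find

$$\Big|\beta\int_0^t\rho_s\,ds-H(t)\Big|\le C_{M,a}+C\delta(M)H(t).$$

Let $q\to0$ and $qt\to\infty$, and then $M\to\infty$. By (6), $F\sim H$.

The walk has drift $\beta q\sim q^2$ and variance $2q$ per unit time. If $q^3t$ stays bounded, Donsker's theorem and Doob's $L^2$ inequality allow us to replace it by a Brownian motion. If $q^3t\to\infty$, the drift dominates. The function $G(\tau)$ in (4) is the mean maximum up to time $\tau$ of a Brownian motion with drift $1$ and variance $2$ per unit time. Therefore

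$$F(t)\sim q^{-1}G(q^3t)\qquad(d=1). \tag{18}$$

**The packages.** We turn to (2), in any dimension. Both $\Delta$ and $2\gamma F$ lie in $[0,2\kappa F]$. It therefore suffices to show that $(\Delta-2\gamma F)/(\kappa F)\to0$ along every sequence of parameters with $q\to0$ and $F=F(t)\to\infty$. We take periodic lattices of side larger than $1/q$, so large that $F$ and $\Delta/\kappa$ differ by $o(1)$ from their values on $\mathbb Z^d$.

The idea is that a space-time average of $\chi$ solves Kirchhoff's equations on $\mathcal G$. As $\nu_s$ is not reversible, large values of $\chi$ must first be cut off.

Now put $s_0=\max(\sqrt F/q,\,q^2t)$. By (8), eventually $s_0\le t$, and $\int_0^{s_0}\sigma\,ds=o(F)$. On $[s_0,t]$ we have $\Lambda_s\to\infty$ uniformly. Define the cutoff $B_s$ by

$$B_s^2=qs\,\Lambda_s^{-1/8},\qquad\text{so that}\quad B^2\ge\Lambda^{7/8},\quad 0\le\dot B\le q\,(qs)^{-1/2}.$$

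Call a quantity *negligible* if its modulus integrates to $o(F)$ over $[s_0,t]$. By (8), (10), (13), (14) and the Schwarz inequality, the following are negligible:

$$\Lambda^{3/4}\mathcal D,\qquad B\sqrt{\sigma\mathcal D},\qquad\rho\dot B,\qquad\Lambda^{-1/4}\langle\Gamma\rangle,\qquad\langle\eta_c\eta_z\rangle . \tag{19}$$

In the last entry $c$ is a fixed link and $z\notin c$ is a fixed cell.

*First step: $\chi$ is rarely large when the package can jump.* Let $g=\min(1,|\chi|/B)$ and $\hat u_c(\xi)=u_c(\xi)g(\xi\cup c)$. By (12) and the definition of $\mathcal E^{xy}$,

$$\|\hat u_{\{x,y\}}-\hat u_{\{y\}}\|\le\sqrt{\mathcal D}+\sqrt{\mathcal E^{xy}}/B .$$

Let $K=\lceil\Lambda^{1/4}\rceil$. Join the link $\{0,e\}$ to the cell $ke_1$ in $\mathcal G$, and average over $k=1,\dots,K$. With $N=\sum_{k=1}^K\eta_{ke_1}$ this gives

$$\langle\eta_0\eta_eg^2\rangle\le\frac{2q}K\langle Ng^2\rangle+CK^2\Big(\mathcal D+\frac{\langle\Gamma\rangle}{B^2}\Big).$$

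Use $Ng^2\le g^2+N(N-1)$, and apply (10) to the first term and (13) to the second. Then

$$\langle\eta_0\eta_eg^2\rangle\le C\Big[\frac{F}{s\Lambda_s^{1/8}}+Kq^2\rho+K^3\mathcal D+\frac{K^2}{B^2}\langle\Gamma\rangle\Big]. \tag{20}$$

The last two terms are negligible by (19), and the second is at most $2q^{3/4}\sigma$. For the first, $t/s_0\le q^{-2}$ gives

$$\int_{s_0}^t\frac{ds}{s\Lambda_s^{1/8}}\le8(qs_0)^{-1/8}+2q^{1/8}\log\frac1q\to0 .$$

Hence $\langle\eta_0\eta_eg^2\rangle$ is negligible.

*Second step: the cutoff does not affect $\Delta$.* Put $\psi=B\arctan(\chi/B)$. Then $|\psi|\le\min(|\chi|,2B)$, and the increments of $\psi$ are bounded by those of $\chi$. Define potentials on $\mathcal G$ and currents by

$$v(c)=\frac{q^{2-|c|}}F\int_{s_0}^t\langle\eta_c\psi\rangle\,ds,\qquad i_e=\frac1F\int_{s_0}^t\langle\eta_0\eta_e(e\cdot e_1+\nabla_e\psi)\rangle\,ds .$$

We write $v(x)$ for cells and $v(x,y)$ for links. Translation invariance gives

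$$i_{-e}=-i_e,\qquad i_e=e\cdot e_1+v(0,-e)-v(0,e)+o(1). \tag{21}$$

Since $\int_0^t\mathcal E^e\,ds\le2F$, the Schwarz inequality shows that $[0,s_0]$ contributes $o(F)$ to the last integral in (9). Also $|\nabla_e(\chi-\psi)|\le|\nabla_e\chi|\,(g+g\circ\theta_e)$. By the first step and the Schwarz inequality, replacing $\chi$ by $\psi$ in that integral costs $o(F)$. Thus

$$\frac{\Delta}{2\kappa F}=i_{e_1}+o(1). \tag{22}$$

*Third step: the equations for $v$.* Taylor's formula gives

$$(\partial_s+L_F+L_E)\psi=-b+O\big(|b|g^2+\Gamma/B+\dot B\big).$$

For a fixed vertex $c$ of $\mathcal G$, the average of $\eta_c$ times this error is negligible. Pairing each flip with its reverse, we also have

$$\langle L_F(\eta_c\psi)-\eta_cL_F\psi+\psi L_F\eta_c\rangle=\sum_{x\in c}\sum_{y\sim x}\sum_\eta(J_+-J_-)\,\partial_x\eta_c\,[\psi(\eta)+\psi(\eta\cup x)].$$

By (11) this is $O(B\sqrt{\sigma\mathcal D})$, hence negligible. Now integrate $\frac d{ds}\langle\eta_c\psi\rangle=\langle L_F(\eta_c\psi)+\eta_c\partial_s\psi\rangle$ over $[s_0,t]$. The boundary term vanishes at $t$ and is $O(\sqrt F)$ at $s_0$ by (10). We obtain

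$$\int_{s_0}^t\Big[\langle\psi L_F\eta_c\rangle+\kappa\sum_e\langle\eta_c\eta_0\eta_e(e\cdot e_1+\nabla_e\psi)\rangle\Big]ds=o(F). \tag{23}$$

Terms of the sum with $c\not\subset\{0,e\}$ contain a link and a third cell. They are negligible by (19) and the Schwarz inequality.

For the flip term, write

$$J_-\psi(\eta\cup x)-J_+\psi(\eta)=J_-\partial_x\psi+(J_--J_+)\psi(\eta).$$

For $\varphi=1$, or $\varphi=\eta_z$ with $z\ne x,y$, this gives

$$|\langle\varphi\,\eta_y(\eta_x-q)\psi\rangle|\le\sqrt{\langle\varphi\,\eta_x\eta_y\rangle\,\mathcal E^{xy}}+CB\sqrt{\sigma\mathcal D}. \tag{24}$$

The choice $\varphi=\eta_z$ shows that, when $c$ is a link, flips facilitated by a cell outside $c$ are negligible in (23). The choice $\varphi=1$ gives

$$|v(x,y)-v(y)|\le\Big(\frac1F\int_0^t\mathcal E^{xy}ds\Big)^{1/2}+o(1).$$

Every subsequence therefore has a further subsequence along which $\kappa$, all differences of $v$, and the $i_e$ converge. By (10) the limit has finite energy: $\sum_x\sum_{y\sim x}[v(x,y)-v(y)]^2\le2\kappa_0$. In the limit, (23) for links and for cells becomes

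$$\begin{aligned}v(x)+v(y)-2v(x,y)+\kappa\sum_{e:\,\{x,y\}=\{0,e\}}i_e&=0,\\ \sum_{y\sim x}[v(y)-v(x,y)]+\kappa\sum_{e:\,x\in\{0,e\}}i_e&=0 .\end{aligned} \tag{25}$$

*Fourth step: the solution.* Eliminating the links from (25) and using $\sum_ei_e=0$, we find

$$\sum_{y\sim x}[v(x)-v(y)]=\kappa\sum_e i_e\,\delta_{x,e}.$$

A solution of finite energy is unique up to a constant. Indeed, each gradient component of the difference of two solutions is harmonic and square summable, so it vanishes by the maximum principle.

Hence $v$ is the potential of currents $\kappa i_{e_j}$ entering at $e_j$ and leaving at $-e_j$. By reflection symmetry only $j=1$ contributes to $v(e_1)-v(-e_1)$, which therefore equals $\kappa i_{e_1}r_d$. The first line of (25) now gives

$$v(0,e_1)-v(0,-e_1)=\kappa i_{e_1}(1+r_d/2).$$

By (21), $i_{e_1}=[1+\kappa(1+r_d/2)]^{-1}$. Together with (22) this proves (2), and (4) follows from (18). The number $i_{e_1}$ is analogous to the correlation factor of vacancy diffusion in crystals, which Compaan and Haven [16] also obtained from a resistor network.

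**The diffusion constant.** In equilibrium $a=q$ and $F=q^2t$. For $D=\lim_{t\to\infty}\Delta/2t$, Eq. (2) gives

$$D\sim\gamma q^2\qquad(q\to0). \tag{26}$$

The model of [6] has $\kappa=1$ and replaces $\sum_{y\sim x}\eta_y$ in (5) by its minimum with $1$. In equilibrium our proof covers it as well. There $\nu_s=\mu$, $\mathcal D=0$, the pairing of flips is exact, and $\sum\mathcal E^{xy}\le2d\langle\Gamma\rangle$. The only new terms in (23) come from flips of a cell with at least two active neighbors. As in (24) they are $O(\sqrt{q^3\langle\Gamma\rangle})$, hence negligible. Blondel's bounds thus sharpen to (26), for example

$$D\sim\frac{q^2}3\quad(d=1),\qquad D\sim\frac{q^2}{3-2/\pi}\quad(d=2).$$

**The time regimes.** Fix $a$ and $\kappa$. A true plateau occurs before $\tau_1$. Equation (5) gives $\dot m\le-2m+4dq$, so $m_s\le a^2e^{-2s}+2dq$. By (10), which also holds for $q=0$,

$$\mathbb E(X_t-X_T)^2\le\kappa\,(a^2e^{-2T}+4dqt)\qquad(T\le t).$$

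At fixed $T$, $\Delta(T)$ is continuous at $q=0$. Hence, as $t\to\infty$ and $qt\to0$, $\Delta(t)$ tends to the final zero-temperature value $\Delta_0\le\kappa a^2$. This value is positive, because at $q=0$ a package may jump once and then have its cell deactivated forever.

Combining this with (2)–(4), we obtain the following regimes as $q\to0$.

| Dimension | Times | $\Delta(t)$ |
|---|---|---|
| all $d$ | $1\ll t\ll q^{-1}$ | $\to\Delta_0$ |
| $d=1$ | $q^{-1}\ll t\ll q^{-3}$ | $\sim4\gamma\sqrt{qt/\pi}$ |
| $d=1$ | $t\gg q^{-3}$ | $\sim2\gamma q^2t$ |
| $d\ge2$ | $t\le q^{-2}\ell_d(1/q)$ | $O(\ell_d(1/q))$ |
| $d\ge2$ | $t\gg q^{-2}\ell_d(1/q)$ | $\sim2\gamma q^2t$ |

## 4 Conclusions

The idea of [2] that the integrated density of active links acts as the clock of the packages is correct for the mean square displacement at low temperature, even while the network ages. Two changes are needed. The exchange rate $\kappa$ must be replaced by $\gamma$, since successive jumps are correlated. The clock must also be computed from the true density of links, which is far below its mean-field value just after the initial relaxation.

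In one dimension there is consequently no plateau between $q^{-1}$ and $q^{-3}$. Across this window the mean square displacement grows by a factor of order $1/q$, according to (4). For $d\ge2$ the packages are quasi-localized, with $\Delta$ bounded by a power of $h$ rather than being of order $e^{2h}$. Ordinary diffusion takes over at $t_L/\tau_1=e^{2h+O(\log h)}$ rather than at $e^{4h}$.

The powers of the logarithm in (3) are upper bounds, and we do not claim that they are optimal. We have not determined the shape of the concentration profile, nor treated the cooperative cases $f\ge2$.
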